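\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cvd}{\overset{\mathrm{(d)}}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the speed of coming down from infinity\\ for birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansaye, M\'el\'eard and Richard proved that a birth and death process started from infinity is equivalent, at small times, to the inverse of its mean hitting time function. They distinguished a fast regime and a gradual one. We give a short proof of this theorem in both regimes. It rests on the conditional expectation of a hitting time, a martingale that can be read off the current position of the process. In the gradual regime, Doob's inequality then controls the whole trajectory at once, and the assumption on the ratio of birth to death rates can be dropped. In the fast regime, three geometric bounds give almost sure convergence with a logarithmic error. We also recover the limit theorems for the hitting times.
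\end{abstract}

\section{Introduction and main results}

The purpose of this note is to give a simple proof of the theorem of Bansaye, M\'el\'eard and Richard \cite{BMR} on the small time behavior of a birth and death process started from infinity. The original proof first studies the hitting times of large integers and then transfers the results to the process. Here we estimate the position of the process directly.

\medskip
Let $(X(t),t\geq0)$ jump from $n\geq 1$ to $n+1$ at rate $\lambda_n\geq0$ and to $n-1$ at rate $\mu_n>0$, the state $0$ being absorbing. We write $\p_n$ for its law started from $n$ and set
$$T_n:=\inf\{t\geq0: X(t)=n\},\qquad m_n:=\E_{n+1}(T_n).$$
We always work under the two standing assumptions of \cite{BMR}:
\begin{equation}\label{standing}
X \text{ is a.s. absorbed at $0$ from every initial state,}\qquad\text{and}\qquad \sum_{n\geq0}m_n<\infty .
\end{equation}
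Both have classical expressions in terms of the rates, which we shall not need. Under \eqref{standing}, the laws $\p_n$ converge to the law $\p_\infty$ of a process that starts from infinity and is finite at all positive times. The relevant deterministic quantities are
$$h(n):=\sum_{k\geq n}m_k=\E_\infty(T_n),\qquad r_n:=\frac{m_n}{h(n)},\qquad v(t):=\inf\{n\geq0: h(n)\leq t\}.$$
The main result of \cite{BMR} (Theorems 4.3 and 4.4; all numbers refer to the arXiv version) states that, under $\p_\infty$,
\begin{equation}\label{speed}
\lim_{t\to0}\frac{X(t)}{v(t)}=1
\end{equation}
in each of two regimes.

\medskip\noindent
In the \emph{fast} regime, $r_n\to\alpha\in(0,1]$ and $\lambda_n/\mu_n\to l<1$, and \eqref{speed} is proved there in probability. We assume only
\begin{equation}\label{fast}
\liminf_{n\to\infty}r_n>0,\qquad \limsup_{n\to\infty}\frac{\lambda_n}{\mu_n}<1,
\end{equation}
and show that $X(t)=v(t)+O(\log v(t))$ almost surely (Theorem \ref{thm-fast}).

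\medskip\noindent
In the \emph{gradual} regime, the assumptions are
\begin{equation}\label{gradual}
r_n\underset{n\to\infty}{\longrightarrow}0,\qquad C:=\sup_{n\geq0}\frac{\E_{n+1}(T_n^2)}{m_n^2}<\infty,
\end{equation}
and, with $[\,\cdot\,]$ denoting the integer part,
\begin{equation}\label{inv}
\limsup_{n\to\infty}\frac{h([xn])}{h(n)}<1\qquad\text{for every }x>1.
\end{equation}
Then \eqref{speed} holds in probability, and it holds almost surely if moreover
\begin{equation}\label{square}
\sum_{n\geq0}r_n^2<\infty .
\end{equation}
This is Theorem \ref{thm-gradual}. In \cite{BMR} it is proved under the further assumption $\limsup\lambda_n/\mu_n<1$, which we do not need.

\medskip
The proof in \cite{BMR} has three stages. The first is a limit theorem for $T_n/h(n)$, which uses a fixed point equation in the fast regime and a strong law of Klesov \cite{Klesov} for the almost sure result. The second is an inversion, in three separate cases, giving the behavior of the running minimum of $X$. The third is a second moment estimate on the excursions of $X$ above this minimum. We start instead from the identity
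$$\E_\infty(T_n\mid\mathcal F_t)-\E_\infty(T_n)=t-h(X(t))\qquad\text{on }\{t\leq T_n\},$$
where $(\mathcal F_t)$ is the natural filtration. By Doob's inequality, the variance of the single variable $T_n$ bounds the distance between $h(X(t))$ and $t$ on all of $[0,T_n]$, excursions included. In the gradual regime this gives $h(X(t))\sim t$, and \eqref{inv} turns it into \eqref{speed}. In the fast regime, $h$ decays geometrically, so first moment bounds are enough and the limit law of $T_n/h(n)$ plays no role.

\medskip
The speed of Kingman's coalescent is described by Aldous \cite{Aldous99}. Sagitov and France \cite{SF} gave more direct proofs and weaker conditions for pure death processes, including almost sure convergence in the fast regime. They use the identity $\{X(t)>n\}=\{T_n>t\}$, which fails when births occur. Foucart, Li and Zhou \cite{FLZ} carried the scheme of \cite{BMR} over to time-changed L\'evy processes. The martingale we use is classical; see \cite{Aldous16} for its role in variance bounds for hitting times. Comparing a function of the process with $t$ through a martingale is the method of Berestycki, Berestycki and Limic \cite{BBL} for $\Lambda$-coalescents. Bansaye \cite{Bansaye} developed it for stochastic flows and applied it to birth and death processes with regular rates. Up to a constant and a sign, $h$ is the Lyapunov function used in \cite{BMR} to bound exponential moments. Its analogue for diffusions is combined with Doob's inequality in \cite{BCMMS} to study the convergence to the process started from infinity. Our contribution is to notice that this martingale, estimated through its terminal value, gives the speed with no further regularity of the rates.

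\medskip
Section \ref{sec-prelim} constructs $\p_\infty$ and proves the martingale estimate. Section \ref{sec-speed} proves \eqref{speed} in both regimes and gives examples. The main proof ends there and uses no result of \cite{BMR}. As a complement, Section \ref{sec-hitting} recovers the limit theorems for $T_n$. We do not revisit the Gaussian fluctuations of $X(t)$ studied in \cite{BMR}.

\section{Preliminaries and a martingale estimate}\label{sec-prelim}

\subsection{The process started from infinity}

Let $(\xi_n)_{n\geq0}$ be independent, where $\xi_n$ is a copy of the process started from $n+1$ and run until the time $\tau_n$ at which it hits $n$. Since $\sum_n\E(\tau_n)=\sum_n m_n<\infty$, the times $T_n:=\sum_{k\geq n}\tau_k$ are a.s. finite and decrease to $0$. Define
$$X(0)=\infty,\qquad X(t)=\xi_n(t-T_{n+1})\ \text{ for } T_{n+1}\leq t<T_n,\qquad X(t)=0\ \text{ for } t\geq T_0 .$$
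Then $X>n$ on $[0,T_n)$ and $X(T_n)=n$. Thus $T_n$ is the hitting time of $n$, and $X(t)\to\infty$ as $t\to0$. The process cannot skip a level on its way down, so by the strong Markov property
\begin{equation}\label{shift}
X(T_N+\cdot)\ \text{ has law }\p_N\ \text{ for every }N.
\end{equation}
As $T_N\to0$, these shifted paths converge a.s. to $X$ in the Skorohod space of paths with values in $\mathbb N\cup\{\infty\}$. Hence the law of $X$ is $\p_\infty=\lim_N\p_N$.

\medskip\noindent
We set $h(\infty)=0$. The function $h$ decreases strictly to $0$, so $v(t)\to\infty$ as $t\to0$. We shall use
$$\E_k(T_n)=h(n)-h(k)\quad(n\leq k\leq\infty),\qquad \frac{h(n+1)}{h(n)}=1-r_n,\qquad v(t)\leq n\iff h(n)\leq t .$$

\subsection{The martingale}

For $n\geq0$, let
$$D_n:=\sup_{0\leq t\leq T_n}\big|h(X(t))-t\big| .$$

\begin{lem}\label{key}
For all $n\geq0$ and $t>0$,
$$\mathrm{(i)}\quad \p_\infty(T_n\leq t)\leq\frac{t}{h(n)},\qquad\qquad
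\mathrm{(ii)}\quad \E_\infty(D_n^2)\leq4\sum_{k\geq n}\Var(\tau_k).$$
\end{lem}

\begin{proof}
Fix a finite $N>n$. By the Markov property, $\E_N(T_n\mid\mathcal F_t)=t\wedge T_n+h(n)-h(X(t\wedge T_n))$. Therefore
$$M_t:=h(X(t\wedge T_n))-h(N)-t\wedge T_n=\E_N(T_n)-\E_N(T_n\mid\mathcal F_t)$$
is a centered c\`adl\`ag martingale under $\p_N$.

\smallskip\noindent
(i) By \eqref{shift} and $\E_N(M_t)=0$,
$$h(n)\,\p_\infty(T_n\leq t)\leq h(n)\,\p_N(T_n\leq t)\leq\E_N\big(h(X(t\wedge T_n))\big)\leq h(N)+t .$$
Let $N\to\infty$.

\smallskip\noindent
(ii) Doob's inequality gives $\E_N(\sup_tM_t^2)\leq4\Var_N(T_n)$. By \eqref{shift}, it follows that
$$\E_\infty\Big(\sup_{T_N\leq t\leq T_n}\big|h(X(t))-t+T_N-h(N)\big|^2\Big)\leq4\sum_{k=n}^{N-1}\Var(\tau_k).$$
As $N\to\infty$, the supremum tends a.s. to $D_n^2$, and Fatou's lemma concludes.
\end{proof}

\section{Speed of coming down from infinity}\label{sec-speed}

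From now on we work under $\p_\infty$.

\subsection{Fast coming down from infinity}

\begin{thm}\label{thm-fast}
Assume \eqref{standing} and \eqref{fast}. Then, almost surely,
$$X(t)=v(t)+O(\log v(t))\qquad\text{as }t\to0 .$$
In particular, $X(t)/v(t)\to1$ almost surely.
\end{thm}

\begin{proof}
Choose $\theta\in(0,1)$ and $n_0\geq1$ such that $h(i+1)\leq\theta h(i)$ and $\lambda_i\leq\theta\mu_i$ for all $i\geq n_0$. For $k\geq1$ and $n>n_0+k$, each of the three events
$$\big\{T_n\leq h(n+k)\big\},\qquad\big\{T_{n-1}>h(n-1-k)\big\},\qquad\Big\{\sup_{T_n\leq t<T_{n-1}}X(t)\geq n+k\Big\}$$
has probability at most $\theta^k$. For the first this is Lemma \ref{key}(i), and for the second it is Markov's inequality. The third is the gambler's ruin bound. Indeed, $\lambda_i\theta^{-1}+\mu_i\theta\leq\lambda_i+\mu_i$ for $i\geq n$. So if $(S_j)$ is the jump chain started from $n$ and stopped at $n-1$, then $\theta^{\,n-S_j}$ is a positive supermartingale started from $1$, and it reaches $\theta^{-k}$ with probability at most $\theta^k$.

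Take $k=k_n:=\lceil2\log n/\log(1/\theta)\rceil$, so that $\theta^{k_n}\leq n^{-2}$. By the Borel--Cantelli lemma, a.s. for all large $n$ and all $t\in[T_n,T_{n-1})$,
$$h(n+k_n)<t<h(n-1-k_n)\qquad\text{and}\qquad n\leq X(t)<n+k_n .$$
The first pair of inequalities gives $|v(t)-n|\leq k_n$. Hence $v(t)\sim n$ and $|X(t)-v(t)|\leq2k_n=O(\log v(t))$.
\end{proof}

\subsection{Gradual coming down from infinity}

\begin{thm}\label{thm-gradual}
Assume \eqref{standing}, \eqref{gradual} and \eqref{inv}. Then $X(t)/v(t)\to1$ in probability as $t\to0$. If \eqref{square} also holds, the convergence is almost sure.
\end{thm}

\noindent
We first rewrite Lemma \ref{key}(ii) on the scale of time. Let $W(t):=D_{v(t)}$, a non-decreasing function of $t>0$. The integral in the next proof plays the role of the dyadic blocks in \cite{Klesov,SF}.

\begin{lem}\label{lem-W}
Under \eqref{standing} and \eqref{gradual}, $W(t)/t\to0$ in probability as $t\to0$. If \eqref{square} also holds, the convergence is almost sure.
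\end{lem}

\begin{proof}
Since $\Var(\tau_k)\leq Cm_k^2$, Lemma \ref{key}(ii) gives
\begin{equation}\label{W}
\E_\infty\big(W(t)^2\big)\leq4C\sum_{k:\,h(k)\leq t}m_k^2 .
\end{equation}
In this sum $m_k=r_kh(k)\leq r_kt$, and the $m_k$ add up to $h(v(t))\leq t$. The right-hand side is thus at most $4Ct^2\sup_{k\geq v(t)}r_k=o(t^2)$, which proves the first claim. Under \eqref{square}, integrating \eqref{W} yields
$$\E_\infty\int_0^\infty\frac{W(s)^2}{s^3}\,\dif s\leq4C\sum_{k\geq0}m_k^2\int_{h(k)}^\infty\frac{\dif s}{s^3}=2C\sum_{k\geq0}r_k^2<\infty .$$
The integral on the left is then a.s. finite and, as $W$ is non-decreasing,
$$\frac38\,\frac{W(t)^2}{t^2}\leq\int_t^{2t}\frac{W(s)^2}{s^3}\,\dif s\underset{t\to0}{\longrightarrow}0\qquad\text{a.s.}\eqno\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gradual}]
Fix a path and let $t\to0$ along a sequence on which $W(2t)/t\to0$. We show that $X(t)/v(t)\to1$ along this sequence. By Lemma \ref{lem-W}, this gives the almost sure statement. It also gives the statement in probability, since convergence in probability means that every sequence has an a.s. convergent subsequence.

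From $h(v(t))\leq t<h(v(t)-1)$ and $r_n\to0$, we get $h(v(t))\sim t$. Let $n=v(2t)$. As $X(T_n)=n$, we have $|h(n)-T_n|\leq D_n=W(2t)=o(t)$, so $T_n\sim2t$. Eventually $t\leq T_n$, and then $|h(X(t))-t|\leq D_n=o(t)$. Therefore
$$h(X(t))\sim t\sim h(v(t)).$$
Let $a$ be the smaller and $b$ the larger of the integers $X(t)$ and $v(t)$. Then $a\to\infty$ and $h(b)/h(a)\to1$. If $b\geq xa$ infinitely often for some $x>1$, then $h(b)/h(a)\leq h([xa])/h(a)$ infinitely often, which contradicts \eqref{inv}. Hence $b/a\to1$.
\end{proof}

\subsection{Comments and examples}

1 - For $\lambda_n=0$ and $\mu_n=n(n+1)/2$, the process $X+1$ counts the blocks of Kingman's coalescent. Here $h(n)=2/(n+1)$, $r_n=1/(n+2)$ and $C=2$. Theorem \ref{thm-gradual} gives the classical limit $tX(t)\to2$ a.s.

\medskip\noindent
2 - Let $\mu_n=n^2$, and let $\lambda_n=2n^2$ if $4$ divides $n$ and $\lambda_n=n^2/2$ otherwise. It is checked in \cite[Section 3.3]{BMR} that \eqref{standing} and \eqref{gradual} hold and that $m_n=O(n^{-2})$. Since $m_n\geq1/(\lambda_{n+1}+\mu_{n+1})$, the sequence $n^2m_n$ stays between two positive constants, and \eqref{inv} and \eqref{square} follow. Thus $X(t)/v(t)\to1$ a.s. This case is not covered by \cite[Theorem 4.4]{BMR}, because $\limsup\lambda_n/\mu_n=2$.

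\medskip\noindent
3 - Section \ref{sec-prelim} and the proof of Theorem \ref{thm-gradual} never use the size of the upward jumps. The theorem therefore holds, with the same proof, for any continuous time Markov chain on $\mathbb N$ whose downward jumps have size one and which satisfies \eqref{standing}, \eqref{gradual} and \eqref{inv}. An extension to multiple births was suggested in \cite{BMR}.

\section{Asymptotic behavior of the hitting times}\label{sec-hitting}

We now recover Theorems 3.1, 3.3 and 3.4 of \cite{BMR}. They were not used above.

\subsection{The fast regime}

The recursion and the contraction in the next proof are those of \cite{BMR}. We shorten the argument by applying uniqueness directly to the upper and lower limits of the Laplace transforms.

\begin{thm}
Assume \eqref{standing}, $\lambda_n/\mu_n\to l<1$ and $r_n\to\alpha\in(0,1]$, and put $\beta=1-\alpha$. There is a unique function $G:[0,\infty)\to[0,1]$ such that
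\begin{equation}\label{G}
G(a)\Big[1+a(1-l\beta)+l\big(1-G(\beta a)\big)\Big]=1\qquad(a\geq0).
\end{equation}
It is the Laplace transform of a probability law and, for i.i.d. variables $Z_k$ with this law,
$$\frac{T_n}{h(n)}\cvd\sum_{k\geq0}\alpha\beta^kZ_k\qquad\text{as }n\to\infty .$$
\end{thm}

\begin{proof}
Two solutions of \eqref{G} satisfy $G(a)-\widetilde G(a)=l\,G(a)\widetilde G(a)\big(G(\beta a)-\widetilde G(\beta a)\big)$. Hence $\|G-\widetilde G\|_\infty\leq l\|G-\widetilde G\|_\infty$, which proves uniqueness.

Let $G_n(a)=\E(e^{-a\tau_n})$. Conditioning on the first jump from $n\geq1$ gives
$$(a+\lambda_n+\mu_n)\,G_{n-1}(a)=\mu_n+\lambda_nG_n(a)G_{n-1}(a),\qquad\mu_nm_{n-1}=1+\lambda_nm_n .$$
With $F_n(a)=G_n(a/m_n)$, $l_n=\lambda_n/\mu_n$ and $\beta_n=m_n/m_{n-1}$, these identities become
$$\frac1{F_{n-1}(a)}=1+a(1-l_n\beta_n)+l_n\big(1-F_n(\beta_na)\big).$$
Here $l_n\to l$ and $\beta_n=(1-r_{n-1})r_n/r_{n-1}\to\beta$. Since $\tau_n/m_n$ has mean $1$, the function $F_n$ is $1$-Lipschitz and $F_n(a)\geq e^{-a}$. So for each $a\geq0$,
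$$\frac1{F_{n-1}(a)}=1+a(1-l\beta)+l\big(1-F_n(\beta a)\big)+o(1).$$
Taking lower and upper limits shows that both $\limsup_nF_n$ and $\liminf_nF_n$ solve \eqref{G}. They are therefore equal to a single function $G$, and $G(a)\geq e^{-a}$. By the continuity theorem for Laplace transforms, $\tau_n/m_n$ converges in law to a variable $Z_0$ with transform $G$, and $\E(Z_0)\leq1$ by Fatou's lemma.

Finally, $m_{n+k}/h(n)\to\alpha\beta^k$ for each $k$. By independence, for fixed $K\geq1$,
$$\frac{T_n-T_{n+K}}{h(n)}=\sum_{k<K}\frac{m_{n+k}}{h(n)}\,\frac{\tau_{n+k}}{m_{n+k}}\cvd\sum_{k<K}\alpha\beta^kZ_k .$$
The remainder $T_{n+K}/h(n)$ is nonnegative and its mean tends to $\beta^K$ as $n\to\infty$. We conclude by letting $K\to\infty$.
\end{proof}

\subsection{The gradual regime}

\begin{thm}
Assume \eqref{standing} and $C<\infty$, where $C$ is defined in \eqref{gradual}. Let $\sigma_n^2=\Var_\infty(T_n)$.
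\begin{enumerate}[{\normalfont(i)}]
\item If $r_n\to0$, then $T_n/h(n)\to1$ in probability. Under \eqref{square}, the convergence is almost sure.
\item If $\sigma_n^{-3}\sum_{k\geq n}\E(|\tau_k-m_k|^3)\to0$, then $(T_n-h(n))/\sigma_n$ converges in law to a standard normal variable.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We have $|T_n-h(n)|\leq D_n=W(h(n))$, so Lemma \ref{lem-W} applies.

\smallskip\noindent
(ii) As in \cite{BMR}, this is Lyapunov's theorem \cite[Theorem 27.3]{Billingsley}: the row sums of a triangular array of independent centered variables are asymptotically standard normal when their variance tends to $1$ and the sum of the third absolute moments tends to $0$. Since $0<\sigma_n^2\leq Ch(n)^2\to0$, we can choose $N_n>n$ with $\sigma_{N_n}/\sigma_n\to0$. The theorem applies to the variables $(\tau_k-m_k)/\sigma_n$, $n\leq k<N_n$, and the remainder $(T_{N_n}-h(N_n))/\sigma_n$ tends to $0$ in $L^2$.
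\end{proof}

\end{document}
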